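# A short proof of the polynomial lower bound for weak ε-nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhore, Browne and Zheng proved that weak $\frac1r$-nets for convex sets in $\mathbb R^d$, $d\ge3$, can require $\Omega_d(r^{\gamma_d})$ points, where $\gamma_d=\sqrt{d/2}+O(1)$. We give a short, self-contained proof that treats all dimensions at once. Their arithmetic lemma and case analysis are replaced by a generic projection, which we control using the fact that a $d\times d$ matrix has at most $d$ eigenvalues. In most dimensions the proof also raises the exponent by $1/2$. For example, it gives $\Omega(r^2)$ in $\mathbb R^6$.

## 1. Introduction

Let $P\subset\mathbb R^d$ be finite and nonempty. A *weak $\frac1r$-net* for $P$ is a set $X\subset\mathbb R^d$ that meets every convex set containing at least $|P|/r$ points of $P$. Let $f_d(r)$ be the least $N$ such that every such $P$ has a weak $\frac1r$-net of size at most $N$.

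### Previous results

Alon, Bárány, Füredi and Kleitman [1] proved that $f_d(r)$ is at most polynomial in $r$. Chazelle et al. [5] obtained $O_d(r^d\operatorname{polylog} r)$. The best upper bounds, due to Rubin [9, 10], are $O(r^{\rho_d+\delta})$ for every $\delta>0$. Here $\rho_2=3/2$, $\rho_3=2.558$, $\rho_4=3.48$, and $\rho_d=(d+\sqrt{d^2-2d})/2$ for $d\ge5$.

Bukh, Matoušek and Nivasch [4] proved $f_d(r)=\Omega_d(r\log^{d-1}r)$. This remained the best lower bound until Bhore, Browne and Zheng [3, Theorem 1] showed that, for every $d\ge3$,

$$
f_d(r)=\Omega_d(r^{\gamma_d}),\qquad \gamma_d=\frac12\left\lfloor\frac{\sqrt{8d+25}-1}{2}\right\rfloor. \tag{1}
$$

To our knowledge, (1) is the best previous lower bound, and [3] contains its only previous proof.

### Results

**Theorem.** Let $s\ge1$ and $d\ge\binom{s+2}{2}$ be integers, let $r\ge 2s+2$, and put $q=\lfloor\sqrt{r/(2s+2)}\rfloor$. There is a finite set $P\subset\mathbb R^d$ for which every weak $\frac1r$-net has more than $q^{s+2}/(2d)$ points.

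**Corollary.** For every $d\ge3$,

$$
f_d(r)=\Omega_d(r^{\beta_d}),\qquad \beta_d=\frac12\left\lfloor\frac{\sqrt{8d+1}+1}{2}\right\rfloor\ \ge\ \gamma_d .
$$

In particular, (1) holds.

*Proof.* The largest $s$ with $\binom{s+2}{2}\le d$ satisfies $s\ge1$ and $s+2=2\beta_d$. Since $\lfloor t\rfloor\ge t/2$ for $t\ge1$, the Theorem gives

$$
f_d(r)>\frac1{2d}\left(\frac{r}{8s+8}\right)^{\beta_d}\qquad\text{for every } r\ge 2s+2 .
$$

Finally, $\beta_d\ge\gamma_d$ because $\sqrt{8d+1}+2\ge\sqrt{8d+25}$ for $d\ge3$. ∎

In fact $\gamma_d+\frac12=\beta_{d+3}$. So $\beta_d=\gamma_d+\frac12$ unless one of $d+1,d+2,d+3$ is a triangular number. The table shows the least dimension in which each exponent is obtained.

| Exponent | $3/2$ | $2$ | $5/2$ | $3$ | $(s+2)/2$ |
|---|---|---|---|---|---|
| Dimension in [3] | 3 | 7 | 12 | 18 | $\binom{s+2}{2}+s-1$ |
| Dimension here | 3 | 6 | 10 | 15 | $\binom{s+2}{2}$ |

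### What is new

We keep the basic idea of [3], which is to apply a quadratic lift to the grid of Elekes [6] and then count incidences. Lemmas 2 and 3 and the final averaging are adapted from [3], and we prove them in full.

The difficult part of [3] comes from saving dimensions by omitting two specific monomials from the lift. A net point then no longer determines a single flat in the space of the grid, and one must show that it determines at most four. That step uses:

- a shift of the grid by $1/(9q^5)$;
- an interpolation and integrality lemma for quadratic polynomials;
- an elimination argument that recovers hyperplanes from the remaining coordinates;
- a four-case analysis of an auxiliary quadratic.

We need none of these. We lift by *all* monomials of degree at most two, so that the flat is unique for a one-line reason. We then reduce the dimension by a generic linear map. By Lemma 1 this costs only a factor $d$, as long as each convex set to be pierced has dimension less than $d$. The dimension of the space containing the lift is therefore irrelevant, which is also why the bound improves.

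Lemma 1 is an analogue, for unions of flats, of Mather's bound on the number of points in a fiber of a generic projection [7]; see also [2]. Its proof is in the spirit of the classical focal-point argument for families of secant lines (compare [8]). Our contribution is its use for weak nets. We prove it directly, and no cited result is used below.

Throughout, $[n]=\{1,\dots,n\}$, and a *flat* is a nonempty affine subspace.

## 2. Generic projections

A generic picture of finitely many disjoint lines in space has no triple crossings. We need the following generalization, in which the flats may intersect.

**Lemma 1.** Let $Y\subseteq\mathbb R^D$ be a finite union of flats, each of dimension less than $d$. For almost every $d\times D$ matrix $M$, no $d+1$ distinct points of $Y$ have the same image under $M$.

*Proof.* Choose flats $E_0,\dots,E_d$ from the union, with repetitions allowed. There are finitely many choices, so it suffices to treat one. Consider the system of linear equations

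$$
w_i\in E_i,\qquad Mw_i=z\qquad(i=0,\dots,d) \tag{2}
$$

in the unknowns $w_0,\dots,w_d,z$. The minors of its augmented matrix are polynomials in the entries of $M$. For almost every $M$, all the minors that are not identically zero are nonzero. Fix such an $M$.

Near $M$, the coefficient matrix and the augmented matrix both have constant rank. Hence any solution of (2) extends to a solution that varies smoothly as $M$ is perturbed. Indeed, take a largest nonzero minor of the coefficient matrix. The equations in its rows imply all the others, so we can freeze the unknowns outside its columns and solve for the rest by Cramer's rule.

Suppose that (2) has a solution with $w_0,\dots,w_d$ distinct. Choose $v\in\mathbb R^D$ so that the numbers $v\cdot w_i$ are distinct. Perturb $M$ to $M+uv^{\mathsf T}$, where $u\in\mathbb R^d$ is small. We obtain smooth functions $w_i(u)\in E_i$ and $z(u)$ with $w_i(0)=w_i$ and

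$$
Mw_i(u)+\bigl(v\cdot w_i(u)\bigr)\,u=z(u).
$$

Let $J_i$ and $J$ be the Jacobian matrices of $w_i(u)$ and $z(u)$ at $u=0$. Differentiating at $u=0$ gives

$$
MJ_i=J-(v\cdot w_i)\,I_d .
$$

The left side has rank less than $d$, because $w_i(u)$ stays in $E_i$. So each of the $d+1$ distinct numbers $v\cdot w_i$ is an eigenvalue of the $d\times d$ matrix $J$. This is impossible. ∎

## 3. The grid and its lift

Let $s,d,r,q$ be as in the Theorem. Write the points of $\mathbb R^{s+1}$ as $(x,y)$, with $x\in\mathbb R^s$ and $y\in\mathbb R$. Let

$$
G=[q]^s\times[(s+1)q^2],
$$

and let $\mathcal H$ be the family of hyperplanes

$$
y=a\cdot x+b,\qquad a\in[q]^s,\quad b\in[q^2].
$$

Then $|G|=(s+1)q^{s+2}$ and $|\mathcal H|=q^{s+2}$. Each $H\in\mathcal H$ contains exactly $q^s$ points of $G$, one for each $x\in[q]^s$.

**Lemma 2.** Every flat $F\subseteq\mathbb R^{s+1}$ satisfies
$$|G\cap F|\cdot|\{H\in\mathcal H: F\subseteq H\}|\le q^s.$$

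*Proof.* A $j$-dimensional flat in $\mathbb R^s$ contains at most $q^j$ points of $[q]^s$, because on it some $j$ coordinates determine the others.

We may assume that $F$ lies in a member of $\mathcal H$. Forgetting $y$ then maps $F$ bijectively onto a flat $F'\subseteq\mathbb R^s$, say of dimension $k$. Hence $|G\cap F|\le q^k$.

If the hyperplanes with parameters $(a,b)$ and $(a',b')$ both contain $F$, then $(a-a')\cdot x=b'-b$ for all $x\in F'$. So $a-a'$ is orthogonal to the direction space of $F'$, and $a=a'$ forces $b=b'$. Thus the members of $\mathcal H$ containing $F$ have distinct vectors $a$, all lying in one $(s-k)$-dimensional flat. There are at most $q^{s-k}$ of them. ∎

Let $\phi:\mathbb R^{s+1}\to\mathbb R^D$, with $D=\binom{s+3}{2}$, be the injective map whose coordinates are all the monomials of degree at most two, including the constant $1$. Say that a finite nonempty set $T\subset\mathbb R^{s+1}$ *supports* a point $w\in\mathbb R^D$ if

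$$
w=\sum_{p\in T}\lambda_p\,\phi(p)\qquad\text{with all }\lambda_p>0 .
$$

Every point of $\operatorname{conv}\phi(S)$ is supported by some subset of $S$.

**Lemma 3.** All sets that support a given point $w$ have the same affine hull. We denote it by $F(w)$.

*Proof.* Let $g$ be an affine function on $\mathbb R^{s+1}$, and write $g^2=L\circ\phi$ with $L$ linear. If $T$ supports $w$, then $L(w)=\sum_{p\in T}\lambda_p\,g(p)^2$. So $g$ vanishes on $T$ if and only if $L(w)=0$, a condition that does not involve $T$. The affine hull of $T$ is the common zero set of the affine functions that vanish on $T$. ∎

## 4. Proof of the Theorem

**The point set.** On a hyperplane $H\in\mathcal H$, substituting $y=a\cdot x+b$ expresses $\phi$ as an affine function of the nonconstant monomials of degree at most two in $x$. There are $\binom{s+2}{2}-1<d$ such monomials, so $\phi(H)$ lies in a flat of dimension less than $d$.

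Apply Lemma 1 to these flats. Almost every linear map $M:\mathbb R^D\to\mathbb R^d$ is at most $d$-to-one on

$$
K=\bigcup_{H\in\mathcal H}\operatorname{conv}\phi(G\cap H).
$$

Almost every $M$ is also injective on the finite set $\phi(G)$. Fix an $M$ with both properties, and put

$$
P=M\phi(G).
$$

Let $X\subset\mathbb R^d$ have at most $q^{s+2}/(2d)$ points. We find a convex set that contains at least $|P|/r$ points of $P$ and misses $X$.

**The convex set.** Let $W=\{w\in K: Mw\in X\}$. Then $|W|\le d|X|\le|\mathcal H|/2$. For each $H\in\mathcal H$, put

$$
S_H=(G\cap H)\setminus\bigcup_{w\in W:\ F(w)\subseteq H}F(w).
$$

By Lemma 2, each $w\in W$ removes at most $q^s$ points in total, summed over all $H$. Hence some $H$ loses at most $|W|q^s/|\mathcal H|\le q^s/2$ of its $q^s$ grid points. For this $H$, the convex set

$$
C=M\bigl(\operatorname{conv}\phi(S_H)\bigr)
$$

satisfies

$$
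|C\cap P|\ \ge\ |S_H|\ \ge\ \frac{q^s}{2}\ =\ \frac{|P|}{(2s+2)q^2}\ \ge\ \frac{|P|}{r}.
$$

**The set $C$ misses $X$.** Otherwise, some $w\in\operatorname{conv}\phi(S_H)$ has $Mw\in X$, and so $w\in W$. Let $T\subseteq S_H$ support $w$. By Lemma 3, $F(w)$ is the affine hull of $T$, so $T\subseteq F(w)\subseteq H$. But then every point of the nonempty set $T$ was removed in forming $S_H$, a contradiction.

Thus $X$ is not a weak $\frac1r$-net for $P$. ∎
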